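\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\re{\mathop{\rm Re}\nolimits}
\def\im{\mathop{\rm Im}\nolimits}
\def\O{\mathcal O}
\def\eps{\varepsilon}
\def\cC{\mathcal C}
\def\cT{\mathcal T}
\def\bE{\mathbf E}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\numberwithin{equation}{section}

\begin{document}

\title[Resonance widths by the maximum principle]{Lower bound of the resonance widths for a tube-shaped resonator by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martinez and N\'ed\'elec proved an optimal exponential lower bound on the resonance widths of a two-dimensional tube-shaped Helmholtz resonator. We give a short proof of their theorem, by comparing the resonant state with a nonnegative superharmonic function around the neck. For a neck of length $L$ and width $2\eps$, the bound obtained is $c\,\eps^4e^{-\pi L/\eps}$.
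\end{abstract}

\maketitle

\section{Introduction}

A Helmholtz resonator is a cavity that communicates with the outside through a narrow neck. A vibration of the cavity slowly loses its energy through the neck, and the eigenvalues of the closed cavity turn into resonances of the Dirichlet Laplacian. The rate of the loss is measured by the width of the resonance, that is, the absolute value of its imaginary part.

Hislop and Martinez \cite{HM} showed that these widths are exponentially small as the neck shrinks. A lower bound with the same exponential rate was first obtained by Martinez and N\'ed\'elec \cite{MN1}, in dimension two and when the exterior is a half-strip. They expand the resonant state on both sides of the aperture and match the two series, which requires a numerical inequality between explicit constants. They also use the exponential estimates of \cite{HM}, and a lower bound inside the neck that comes from the work of Brown, Hislop and Martinez \cite{BHM1,BHM2}.

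The exterior of a bounded obstacle was treated later in \cite{MN2,DGM1,DGM2}, by means of Carleman estimates. These papers determine the exponential rate, but give no polynomial prefactor. For the different problem of an opening in a wall of zero thickness, see \cite{YZ}.

Here we prove the theorem of \cite{MN1} by the maximum principle. No series is needed in the neck, and no a priori exponential estimate is used. The proof relies only on textbook facts about the Laplacian, and it lowers the power of $\eps$ in the prefactor from any $N_0>10$ to $4$.

Several ingredients come from earlier work. The expansion in the exterior and the use of Green's formula are those of \cite{MN1}. Positivity and Hopf's lemma are the source of the lower bounds in \cite{BHM1,BHM2}. The closest argument is that of Duyckaerts, Grigis and Martinez \cite[Section 5]{DGM2}. They show that a real eigenfunction of the closed domain ``cavity plus neck'' is positive in the neck, because it is positive on a small arc in the cavity and the region beyond that arc is too thin to contain a nodal domain. This is a form of the maximum principle for small domains (see \cite{BNV}).

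Our contribution is to apply this principle to the complex resonant state, in a region that extends \emph{past the aperture}. Cutting off the state in the exterior creates an error, but this error is controlled by the $L^1$ norm of the state on the aperture, and can be absorbed. A single positive function then accounts for the entrance of the neck, the neck itself and the aperture.

\section{Geometrical description and result}

We write $z=(x,y)$ for the points of $\R^2$, and $B_s$ for the open disc of center $0$ and radius $s$. The cavity $\cC$ is a bounded open set with smooth boundary, and $0\in\partial\cC$. Given $L,\delta>0$, the exterior, the neck and the resonator are
\begin{gather*}
\bE:=(L,+\infty)\times(-1,1),\qquad
\cT(\eps):=\big([-\delta,L]\times(-\eps,\eps)\big)\setminus\cC,\\
\Omega(\eps):=\cC\cup\cT(\eps)\cup\bE.
\end{gather*}
As in \cite{MN1}, the neck collapses onto $[0,L]\times\{0\}$, and this segment touches the cavity at the origin only. In other words,
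\be\label{geom}
[-\delta,0)\times\{0\}\subset\cC,\qquad
\overline\cC\cap\Big(\big((0,L]\times\{0\}\big)\cup\overline\bE\Big)=\emptyset .
\ee
No condition is imposed on the angle between the neck and $\partial\cC$.

Let $\lambda_0$ be a Dirichlet eigenvalue of $\cC$, with real normalized eigenfunction $u_0$, and set $\alpha_j:=j\pi/2$. The assumption of \cite{MN1} is the following.

\medskip
\noindent{\bf (H)} The eigenvalue $\lambda_0$ is simple, $\alpha_{j_0}^2<\lambda_0<\alpha_{j_0+1}^2$ for some $j_0\geq1$, and $u_0$ has no zero in $\cC$ near the origin.
\medskip

Resonances of the Dirichlet Laplacian on $\Omega(\eps)$ are defined by the complex distortion $x\mapsto(1+i\mu)x$ at infinity in $\bE$, with $\mu>0$ small and fixed. One of them tends to $\lambda_0$ as $\eps\to0_+$, and its width is $\O(e^{-\pi(1-\eta)L/\eps})$ for every $\eta>0$ (see \cite{HM} and \cite[Section 2]{MN1}). We do not use this upper bound.

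\begin{theorem}\label{mainth}
Assume {\bf (H)}, and let $\rho(\eps)$ be a resonance such that $\rho(\eps)\to\lambda_0$ as $\eps\to0_+$. There is a constant $c>0$ such that, for all small $\eps>0$,
$$
|\im\rho(\eps)|\geq c\,\eps^4e^{-\pi L/\eps}.
$$
\end{theorem}

\begin{remark}
Consequently, the bound $|\im\rho(\eps)|\geq\eps^{N_0}e^{-\pi L/\eps}$ of \cite{MN1} holds for every $N_0>4$.
\end{remark}

The proof has three steps.
\begin{itemize}
\item The resonant state converges to $u_0$ in the cavity, and its first exterior mode is $\O(|\im\rho|^{1/2})$ (Sections \ref{sext} and \ref{sprop}).
\item Around the neck, its real part is close to a nonnegative superharmonic function $p$. The integral of $p$ over the aperture is therefore $\O(|\im\rho|^{1/2})$ too (Section \ref{sap}).
\item Comparison with explicit functions shows that this integral is at least $c\,\eps^2e^{-\pi L/2\eps}$ (Section \ref{send}).
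\end{itemize}

Throughout, $\eps$ is small, and $c,C$ are positive constants independent of $\eps$. We drop $\eps$ from the notation and set
$$
\lambda:=\re\rho\to\lambda_0,\qquad \gamma:=|\im\rho|\to0 .
$$
Functions in $H^1_0$ of an open set are extended by zero. Boundary values and boundary inequalities are understood in the $H^1$ sense, as in \cite[Section 8.1]{GT}.

\section{Representation in the external tube}\label{sext}

Let $u\neq0$ be a resonant state. It solves $-\Delta u=\rho u$ in $\Omega$, is $H^1$ on bounded parts of $\Omega$, vanishes on $\partial\Omega$, and becomes square integrable after distortion.

We expand $u$ in $\bE$ on the orthonormal basis $\varphi_j(y):=\sin(\alpha_j(y+1))$ of $L^2(-1,1)$. Note that $\varphi_1(y)=\cos(\pi y/2)$. Each coefficient is a combination of two exponentials in $x$, of which only one decays after distortion. Hence
\be\label{series}
u(x,y)=\sum_{j\geq1}b_je^{-\kappa_j(x-L)}\varphi_j(y),\qquad
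b_j=\int_{-\eps}^{\eps}u(L,y)\varphi_j(y)\,dy,
\ee
where $\kappa_j:=-i\sqrt{\rho-\alpha_j^2}$ for $j\leq j_0$ and $\kappa_j:=\sqrt{\alpha_j^2-\rho}$ for $j>j_0$ (principal square roots). By {\bf (H)} we have $|\kappa_j|\leq Cj$ and
\be\label{kappa}
\im\kappa_j\leq-c\quad(j\leq j_0);\qquad
\re\kappa_j\geq cj,\quad|\im\kappa_j|\leq C\gamma\quad(j>j_0).
\ee
The last bound follows from $2\re\kappa_j\im\kappa_j=-\im\rho$.

We measure the size of $u$ on the aperture by
$$
m:=\int_{-\eps}^{\eps}|u(L,y)|\,dy .
$$
Since $|b_j|\leq m$ for all $j$, summing (\ref{series}) gives, for any fixed $s\in(0,1)$,
\be\label{ext}
|u|+|\partial_xu|\leq C_s\,m\quad\mbox{on }[L+s,L+1]\times(-1,1).
\ee
The small factor needed to absorb $m$ will come from the Cauchy--Schwarz inequality and the trace theorem:
\be\label{trace}
\int_{-\eps}^{\eps}|v(L,y)|\,dy\leq C\sqrt\eps\,\|v\|_{H^1(\R^2)}\qquad\big(v\in H^1(\R^2)\big).
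\ee

\section{Properties of the resonant state}\label{sprop}

We may suppose that $u_0>0$ in $\cC$ near $0$. It is then superharmonic there, and Hopf's lemma \cite[Lemma 3.4]{GT} gives $\nabla u_0(0)=a\nu$, where $a>0$ and $\nu=(\nu_1,\nu_2)$ is the inner unit normal to $\cC$ at $0$. Since
$$
\Delta(u_0+u_0^2)=2|\nabla u_0|^2-\lambda_0(u_0+2u_0^2)
$$
equals $2a^2>0$ at the origin, we can fix $r\in(0,1)$ so small that
\be\label{r1}
c\,{\rm dist}(\cdot,\partial\cC)\leq u_0\leq1\quad\mbox{and}\quad\Delta(u_0+u_0^2)\geq0\quad\mbox{in }\cC\cap B_{2r},
\ee
and also
\be\label{r2}
(\lambda_0+2)(\pi r^2+3r)\leq\pi .
\ee

Let $\chi$ be a cut-off function on $\Omega$, equal to $1$ outside $\bE$. In $\bE$ we take it to be a fixed smooth function of $x$ with values in $[0,1]$, equal to $1$ for $x\leq L+r/2$ and to $0$ for $x\geq L+r$. We set $U:=\chi u\in H^1_0(\Omega)$. By (\ref{series}), $U\neq0$, and we normalize $u$ by
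$$
\|U\|_{L^2}=1,\qquad\int_\cC Uu_0\geq0 .
$$
In $\Omega$ we have $(-\Delta-\lambda)U=i(\im\rho)U-2\chi'\partial_xu-\chi''u$. Thus, by (\ref{ext}),
\be\label{quasi}
(-\Delta-\lambda)U=F,\qquad\|F\|_{L^2(\Omega)}\leq C(m+\gamma).
\ee

\begin{lemma}\label{lconv}
One has $m=\O(\sqrt\eps)$, and
\be\label{arc}
|u-u_0|\leq\tfrac12u_0\quad\mbox{on }\cC\cap\{r/2\leq|z|\leq2r\}.
\ee
\end{lemma}

\begin{proof}
Testing (\ref{quasi}) against $U$ and using (\ref{trace}), we get
$$
\|U\|_{H^1}^2\leq C(1+m)\leq C\big(1+\sqrt\eps\,\|U\|_{H^1}\big).
$$
So $U$ is bounded in $H^1(\R^2)$, and $m=\O(\sqrt\eps)$.

The support of $U$ stays in a fixed bounded set. Hence any sequence $\eps\to0$ has a subsequence along which $U$ converges, weakly in $H^1$ and strongly in $L^2$, to some $U_*$ of $L^2$ norm $1$. This limit vanishes in $\bE$ by (\ref{ext}), and almost everywhere outside $\cC\cup\bE$ because the neck shrinks to a segment. Therefore $U_*\in H^1_0(\cC)$, and $-\Delta U_*=\lambda_0U_*$ in $\cC$. Since $\lambda_0$ is simple, our normalization forces $U_*=u_0$. Thus $u\to u_0$ in $L^2(\cC)$.

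The difference $v:=u-u_0$ solves $(-\Delta-\rho)v=(\rho-\lambda_0)u_0$ in $\cC$. For small $\eps$, it vanishes on $\partial\cC$ outside any given neighborhood of $0$. By the local elliptic estimates up to the boundary, $v\to0$ in $C^1$ on compact subsets of $\overline\cC\setminus\{0\}$. It follows that $|v|\leq o(1)\,{\rm dist}(\cdot,\partial\cC)$ on the set in (\ref{arc}), and we conclude by (\ref{r1}).
\end{proof}

\begin{lemma}\label{lflux}
One has $|b_1|^2\leq C\gamma$.
\end{lemma}

\begin{proof}
Let $\Omega_r$ be $\Omega$ with the part $\{x\geq L+r\}$ of $\bE$ removed. Green's formula and (\ref{series}) give
\begin{align*}
(\im\rho)\,\|u\|_{L^2(\Omega_r)}^2&=-\im\int_{-1}^1(\overline u\,\partial_xu)(L+r,y)\,dy\\
&=\sum_{j\geq1}(\im\kappa_j)\,e^{-2r\re\kappa_j}|b_j|^2 .
\end{align*}
By (\ref{ext}), $\|u\|_{L^2(\Omega_r)}\leq1+Cm\leq C$, so the left-hand side is $\O(\gamma)$. By (\ref{kappa}), the terms with $j>j_0$ add up to $\O(\gamma m^2)=\O(\gamma)$. The remaining terms are all nonpositive, and the first one is at most $-c|b_1|^2$.
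\end{proof}

\section{Estimate at the aperture}\label{sap}

We now work in the region formed by the neck and a small piece of the resonator at each of its ends:
$$
D:=(\cC\cap B_r)\cup\cT\cup\big((L,L+r)\times(-1,1)\big),\qquad\Gamma:=\cC\cap\partial B_r .
$$
By (\ref{geom}), for small $\eps$ the set $\overline\cC$ meets $\overline\cT\cup([0,L]\times[-\eps,\eps])$ only inside $B_{r/2}$. Hence $D$ is open, and $\partial D\setminus\Gamma$ is contained in $\partial\Omega\cup(\{L+r\}\times[-1,1])$, where $U$ vanishes.

The area of $D$ is at most $\pi r^2+3r$. Poincar\'e's inequality \cite[(7.44)]{GT} states that $\pi\|v\|_{L^2}^2\leq|D|\,\|\nabla v\|_{L^2}^2$ for $v\in H^1_0(D)$. Together with (\ref{r2}) and $\lambda\leq\lambda_0+1$, it gives
\be\label{coer}
\|\nabla v\|_{L^2}^2-\lambda\|v\|_{L^2}^2\geq c\|v\|_{H^1}^2\qquad\big(v\in H^1_0(D)\big).
\ee
In particular, the maximum principle holds for $-\Delta-\lambda$ in $D$. Indeed, if a real solution $v\in H^1(D)$ of $(-\Delta-\lambda)v=0$ is nonnegative on $\partial D$, then its negative part lies in $H^1_0(D)$ and makes the left-hand side of (\ref{coer}) vanish, so it is zero.

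\begin{proposition}\label{pap}
There is a superharmonic function $p\geq0$ in $H^1(D)\cap C^\infty(D)$ such that $p\geq\frac12u_0$ on $\Gamma$ and
$$
I:=\int_{-\eps}^{\eps}p(L,y)\,dy\leq C\sqrt\gamma .
$$
\end{proposition}

\begin{proof}
By (\ref{coer}) and (\ref{quasi}), there is $w\in H^1_0(D)$ such that $(-\Delta-\lambda)w=F$ in $D$ and $\|w\|_{H^1}\leq C(m+\gamma)$. We set
$$
h:=U-w,\qquad p:=\re h .
$$
Then $(-\Delta-\lambda)h=0$ in $D$, so $h$ is smooth in $D$. Moreover, $h=u$ on $\Gamma$ and $h=0$ on the rest of $\partial D$.

By (\ref{arc}), $\re u\geq\frac12u_0\geq|\im u|$ on and near $\Gamma$. The two real solutions $\re h\pm\im h$ are thus nonnegative on $\partial D$, hence in $D$. This shows that
$$
p\geq0,\qquad|h|\leq2p,\qquad-\Delta p=\lambda p\geq0\quad\mbox{in }D.
$$

On the aperture we have $u=h+w$, and (\ref{trace}) gives
$$
\int_{-\eps}^{\eps}|w(L,y)|\,dy\leq C\sqrt\eps\,(m+\gamma).
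$$
We use this twice. First, $m\leq2I+C\sqrt\eps\,(m+\gamma)$, so that $m\leq3I+\gamma$ for small $\eps$. Second, since $\frac12\leq\varphi_1\leq1$ on $(-\eps,\eps)$,
$$
\re b_1\geq\tfrac12I-C\sqrt\eps\,(m+\gamma)\geq\tfrac14I-\gamma .
$$
By Lemma \ref{lflux}, $I\leq4(|b_1|+\gamma)\leq C\sqrt\gamma$.
\end{proof}

\section{Completion of the proof}\label{send}

It remains to bound $I$ from below.

\begin{proposition}\label{pneck}
One has $I\geq c\,\eps^2e^{-\pi L/2\eps}$.
\end{proposition}

\begin{proof}
By (\ref{r1}), the function $g:=\frac14(u_0+u_0^2)$ is subharmonic in $\cC\cap B_r$. It satisfies $g\leq\frac12u_0\leq p$ on $\Gamma$, and $g=0\leq p$ on $\partial\cC\cap B_r$. Since $p$ is superharmonic, the weak maximum principle \cite[Theorem 8.1]{GT} gives
\be\label{cavity}
p\geq g\geq\tfrac14u_0\quad\mbox{in }\cC\cap B_r .
\ee

We carry this bound along a strip slightly narrower than the neck. Set
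$$
k:=\frac{\pi}{2\eps}+1,\qquad t:=\frac{\pi}{2k}\in(\eps/2,\eps),\qquad\ell:=L+\frac r2 .
$$
The closed rectangle $[-t,\ell]\times[-t,t]$ is contained in $D$, so the function
$$
\phi(x):=\int_{-t}^tp(x,y)\cos(ky)\,dy\geq0
$$
is smooth on $[-t,\ell]$. Using $\partial_x^2p\leq-\partial_y^2p$ and integrating twice by parts in $y$, we find
$$
\phi''(x)\leq k^2\phi(x)-k\big(p(x,t)+p(x,-t)\big)\leq k^2\phi(x).
$$
It follows that
\be\label{ode}
\phi(x)\geq\phi(-t)\,\frac{\sinh k(\ell-x)}{\sinh k(\ell+t)}\qquad(-t\leq x\leq\ell).
\ee
Indeed, the difference $\psi$ of the two sides is nonnegative at both ends and satisfies $\psi''\leq k^2\psi$, so it cannot have a negative minimum.

Near the origin, the extension of $u_0$ by zero equals $a(\nu\cdot z)_++\O(|z|^2)$. Hence (\ref{cavity}) and $p\geq0$ give
$$
\phi(-t)\geq\frac{a\,t^2}4\int_{-1}^1(\nu_2s-\nu_1)_+\cos\frac{\pi s}2\,ds-Ct^3 .
$$
By (\ref{geom}), the positive $x$-axis does not enter $\cC$ at $0$, so $\nu_1\leq0$. The last integral is therefore a positive constant, and $\phi(-t)\geq c\,\eps^2$. Taking $x=L$ in (\ref{ode}), and recalling that $kt=\pi/2$ and $kL=\pi L/2\eps+L$, we obtain
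$$
I\geq\phi(L)\geq c\,\eps^2(1-e^{-kr})\,e^{-k(L+t)}\geq c'\eps^2e^{-\pi L/2\eps}
$$
with a constant $c'>0$.
\end{proof}

Propositions \ref{pap} and \ref{pneck} give
$$
c\,\eps^2e^{-\pi L/2\eps}\leq I\leq C\,|\im\rho|^{1/2},
$$
and squaring proves Theorem \ref{mainth}.\qed

\end{document}
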